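\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\J{\mathsf J}
\newcommand\ch{\operatorname{ch}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Gr{\operatorname{Gr}}
\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title{Fundamental groups from curve counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Calabi-Yau 3-fold with finite fundamental group $G$. We compute its generalised DT invariants in all classes $re^\mu$ in terms of the ordinary and projective representations of $G$.

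It follows that the cohomology and Gromov-Witten invariants of $X$ determine the group algebra $\C[G]$. In particular they determine the order of $G$, and whether $X$ is simply connected.
\end{abstract}
\maketitle

Let $(X,\cO_X(1))$ be a smooth polarised complex projective 3-fold with $K_X\cong\cO_X$ and finite fundamental group $G$. Set $H:=c_1(\cO_X(1))$. The Gromov-Witten invariants of $X$ sort curves by genus and homology class, and make no reference to the loops on those curves. Homology itself supplies the abelianisation of $G$. We show that the two together recover the dimensions of all the irreducible representations of $G$.

\begin{Main}\label{1}
Let $X,X'$ be polarised Calabi-Yau 3-folds with finite fundamental groups $G,G'$. Suppose that a graded ring isomorphism $H^*(X,\Z)\cong H^*(X',\Z)$ matches their orientations, Chern classes, polarisations, and Gromov-Witten invariants in all genera. Then
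$$
\C[G]\ \cong\ \C[G'].
$$
In particular $G$ and $G'$ have the same order and the same number of conjugacy classes, and if one is abelian then so is the other.
\end{Main}

The proof goes through higher rank DT theory. Write $\J(v)\in\Q$ for the Joyce-Song invariant \cite{JS} of Gieseker semistable sheaves with Chern character $v\in H^*(X,\Q)$. It is zero if there are no such sheaves. Let $\pi\colon Y\to X$ be the universal cover, and consider the lattice
$$
\Lambda\ :=\ H^2(Y,\Z)^G\ \subset\ H^2(Y,\Q)^G\ =\ H^2(X,\Q).
$$
Each $\mu\in\Lambda$ defines a twisted group algebra $A_\mu$ of $G$, described in Section \ref{flat}, with $A_0=\C[G]$. Let $\Irr(\mu)$ be the set of isomorphism classes of simple $A_\mu$-modules.

\begin{Main}\label{2}
Fix $\mu\in H^2(X,\Q)$ and an integer $r\ge1$. If $\mu\notin\Lambda$ then $\J(re^\mu)=0$. If $\mu\in\Lambda$ then
\begin{equation}\label{formula}
r^2\,\J(re^\mu)\ =\sum_{\substack{W\in\Irr(\mu)\\ \dim W\,\mid\,r}}(\dim W)^2.
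\end{equation}
In particular $\ \#\pi_1(X)=\max_{r\ge1}\,r^2\,\J\big(r[\cO_X]\big)$.
\end{Main}

Theorem \ref{1} follows because the left hand side of \eqref{formula} can be written in terms of curve counts. The same argument recovers $\Lambda$ and all the algebras $A_\mu$.

\subsection*{Earlier work}
That curve counts should feel the fundamental group is an idea from physics. Aspinwall and Morrison \cite{AM} studied an example in which the genus 1 theory detects an effect of $\pi_1$ that the chiral ring misses. Gopakumar and Vafa \cite{GV} argued that branes on a cycle with finite fundamental group have one bound state for each irreducible representation. They tested this using the identity $\sum(\dim W)^2=\#G$, which appears in the monodromy around the point where the branes become massless. The case $\mu=0$ of Theorem \ref{2} is the DT version of their count, for branes wrapping all of $X$. When $G$ is trivial it reduces to the contribution $1/r^2$ of a rigid stable sheaf found in \cite[Section 6.1]{JS}, and we follow the method used there.

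The passage to curves rests on three results of others. Feyzbakhsh and Thomas \cite{FT0,FT1} expressed DT invariants of any rank in terms of those of rank 1, assuming the Bayer-Macr\`i-Toda inequality. Li, Liu, Perry and Zhao \cite{LLPZ} removed that assumption. Pardon \cite{Pa} proved the MNOP conjecture for all Calabi-Yau 3-folds.

\subsection*{Scope}
This paper is an application of rank reduction, and a more modest result than rank reduction itself. It makes no progress on the larger problem behind that theory, the S-duality conjecture for rank 0 invariants. Nor does it prove the sharper prediction of \cite{GV}, which would read the order of $G$ and its number of conjugacy classes from singularities of the genus 0 and genus 1 potentials alone. Our argument gives no bound on the genera and degrees it uses.

\section{Projectively flat bundles}\label{flat}

Since $Y$ is simply connected, $H^2(Y,\Z)$ is torsion free and $H^1(\cO_Y)=0$. Serre duality gives $H^2(\cO_Y)=0$, so
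\begin{equation}\label{pic}
c_1\colon\Pic(Y)\ \xrightarrow{\ \sim\ }\ H^2(Y,\Z).
\end{equation}
Taking $G$-invariants also gives $H^1(\cO_X)=0$, so the theory of \cite{JS} applies to $X$. We use the same letters for cohomology classes on $X$ and their pullbacks to $Y$, and we polarise $Y$ by $H$.

For a torsion free sheaf $F$ put $\Delta(F):=\ch_1(F)^2-2\ch_0(F)\ch_2(F)$. We use the Bogomolov inequality together with its equality case.

\begin{Thm}[Bando-Siu \cite{BS}]\label{BS}
Let $F$ be a slope stable reflexive sheaf on a smooth polarised projective 3-fold. Then $\Delta(F).H\ge0$. If equality holds, $F$ is locally free and projectively flat.
\end{Thm}

The next lemma is a standard consequence. Statements of this kind go back to \cite[Theorem 2]{Si}.

\begin{Lem}\label{split}
Let $E$ be a slope semistable torsion free sheaf on $X$ with $\ch(E)=re^\mu$. Then $\mu\in\Lambda$ and $\pi^*E\cong L^{\oplus r}$, where $L$ is the line bundle on $Y$ with $c_1(L)=\mu$.
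\end{Lem}

\begin{proof}
The maximal destabilising subsheaf of $\pi^*E$ is $G$-invariant, so it descends to $X$. Hence $\pi^*E$ is slope semistable. Choose a filtration of it whose factors $F_i$ are torsion free and slope stable, all of the same slope. Write
$$
r_i:=\ch_0(F_i),\qquad \xi_i:=\frac{c_1(F_i)}{r_i}-\mu,\qquad Q_i:=F_i^{\vee\vee}/F_i.
$$
Then $\xi_i.H^2=0$ and $\dim Q_i\le1$.

We have $\sum_i\ch(F_i)e^{-\mu}=r$. Take the component of this equation in $H^4(Y,\Q)$ and multiply by $H$. This gives
\begin{equation}\label{sum}
0\ =\ \sum_i\left(\frac{r_i}2\,\xi_i^2.H\ -\ \frac{\Delta(F_i^{\vee\vee}).H}{2r_i}\ -\ \ch_2(Q_i).H\right).
\end{equation}
Each of the three terms in the bracket is $\le0$. For the first this is the Hodge index theorem, with equality only if $\xi_i=0$. For the second it is Theorem \ref{BS}, since $F_i^{\vee\vee}$ is slope stable. For the third it holds because $\ch_2(Q_i)$ is an effective curve class, with equality only if $Q_i$ has finite length. So all these terms vanish.

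Thus $F_i^{\vee\vee}$ is a projectively flat bundle. As $Y$ is simply connected, its projectivisation is trivial, so it is a direct sum of copies of a line bundle. Stability forces $r_i=1$. Now $\xi_i=0$ says that $\mu=c_1(F_i^{\vee\vee})$ is integral on $Y$. It is also $G$-invariant, so $\mu\in\Lambda$, and $F_i^{\vee\vee}\cong L$ by \eqref{pic}.

It follows that
$$
re^\mu\ =\ \ch(\pi^*E)\ =\ re^\mu-\sum\nolimits_i\operatorname{length}(Q_i)\,[\mathrm{pt}],
$$
so every $Q_i$ is zero. Therefore $\pi^*E$ is an iterated extension of copies of $L$. It splits because $\Ext^1(L,L)=H^1(\cO_Y)=0$.
\end{proof}

Now fix $\mu\in\Lambda$ and the corresponding line bundle $L$. By \eqref{pic}, $g^*L\cong L$ for every $g\in G$. So the lifts of elements of $G$ to bundle automorphisms of $L$ form a central extension
$$
1\longrightarrow\C^*\longrightarrow G_L\longrightarrow G\longrightarrow1.
$$
Let $A_\mu$ be the quotient of the group algebra of $G_L$ in which each $z\in\C^*\subset G_L$ is identified with the scalar $z^{-1}$. It has dimension $\#G$, and it is semisimple by the usual averaging argument over $G$. Hence
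\begin{equation}\label{wedderburn}
A_\mu\ \cong\prod_{W\in\Irr(\mu)}\operatorname{End}(W)
\qquad\text{and}\qquad
\sum_{W\in\Irr(\mu)}(\dim W)^2\ =\ \#G.
\end{equation}
When $\mu=0$ the extension splits and $A_0=\C[G]$.

Let $W$ be a finite dimensional $A_\mu$-module. Then $\C^*\subset G_L$ acts trivially on $L\otimes W$. So $L\otimes W$ is a $G$-equivariant bundle, and it descends to a bundle $V_W$ on $X$ with
$$
\ch(V_W)\ =\ (\dim W)\,e^\mu.
$$

\begin{Prop}\label{category}
Fix $\mu\in\Lambda$.
\begin{enumerate}
\item The functor $W\mapsto V_W$ is an equivalence from finite dimensional $A_\mu$-modules to Gieseker semistable sheaves on $X$ with Chern character in $\Z_{\ge0}\,e^\mu$.
\item The nonzero subsheaves of $V_W$ with the same reduced Hilbert polynomial as $V_W$ are the sheaves $V_{W'}$, for nonzero submodules $W'\subseteq W$.
\item $\Ext^1(V_W,V_{W'})=0$ for all modules $W,W'$.
\end{enumerate}
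\end{Prop}

\begin{proof}
By descent,
$$
\Ext^i_X(V_W,V_{W'})\ =\ \big(H^i(\cO_Y)\otimes\Hom_\C(W,W')\big)^G.
$$
For $i=1$ this proves (3). For $i=0$ it shows the functor is fully faithful.

Pullback by $\pi$ is exact and multiplies Hilbert polynomials by $\#G$. Since $L\otimes W$ is Gieseker semistable, so is $V_W$.

Conversely, let $E$ be Gieseker semistable of class $re^\mu$ with $r\ge1$. Then $E$ is slope semistable. The vector space $W:=\Hom(L,\pi^*E)$ carries an action of $G_L$ in which $z\in\C^*$ acts by $z^{-1}$, so it is an $A_\mu$-module. The evaluation map $L\otimes W\to\pi^*E$ is $G$-equivariant, and it is an isomorphism by Lemma \ref{split}. So $E\cong V_W$, which proves (1).

For (2), recall that the semistable sheaves on $Y$ with the reduced Hilbert polynomial of $L$ form an abelian category in which $L$ is simple. A subsheaf of $V_W$ as in (2) therefore pulls back to $L\otimes W'$ for some subspace $W'\subseteq W$. This pullback is $G$-invariant, so $W'$ is a submodule. The converse is clear.
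\end{proof}

\section{Joyce-Song pairs}\label{pairs}

We now prove Theorem \ref{2}. If $\mu\notin\Lambda$ there are no semistable sheaves of class $re^\mu$, by Lemma \ref{split}. So fix $\mu\in\Lambda$.

List the simple $A_\mu$-modules as $W_1,\dots,W_k$. Put $d_i:=\dim W_i$ and $V_i:=V_{W_i}$. By Proposition \ref{category}, the semistable sheaves of class $re^\mu$ are the sums
\begin{equation}\label{decomp}
E\ =\ \bigoplus_{i=1}^kV_i\otimes M_i,\qquad\sum_{i=1}^kd_im_i=r,
\end{equation}
where $M_i$ is a vector space of dimension $m_i$.

Choose $n$ so that every $V_i$ is $n$-regular. Then all the sheaves \eqref{decomp} are $n$-regular, whatever their rank. Set
$$
N\ :=\ \int_Xe^{\mu+nH}\operatorname{td}(X)\ \in\ \Q_{>0},\qquad N_i\ :=\ h^0(V_i(n))\ =\ d_iN.
$$

A Joyce-Song stable pair is a semistable sheaf $E$ with a nonzero section $s\in H^0(E(n))$ that lies in no proper subsheaf with the same reduced Hilbert polynomial. The pairs of class $re^\mu$ have a projective moduli space $P_r$ with a symmetric obstruction theory. Let $p_r\in\Z$ be the degree of its virtual class.

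The Euler pairing on $X$ is antisymmetric, so it vanishes between multiples of $e^\mu$. By Proposition \ref{category}(2), these multiples are the only classes of the semistable factors of a sheaf \eqref{decomp}. In this situation the formula \cite[Theorem 5.27]{JS} relating pair invariants to generalised DT invariants reads
\begin{equation}\label{JSformula}
1+\sum_{r\ge1}p_rx^r\ =\ \exp\bigg(-\sum_{r\ge1}(-1)^{rN}rN\,\J(re^\mu)\,x^r\bigg).
\end{equation}
Terms with $rN\notin\Z$ are omitted, as there are no sheaves in those classes.

\begin{Lem}\label{grass}
We have $\displaystyle\ 1+\sum_{r\ge1}p_rx^r\ =\ \prod_{i=1}^k\big(1-(-1)^{N_i}x^{d_i}\big)^{N_i}$.
\end{Lem}

\begin{proof}
By Proposition \ref{category}(3) the sheaves \eqref{decomp} have no infinitesimal deformations. So the stack of semistable sheaves of class $re^\mu$ is the disjoint union of the classifying stacks of the groups $\prod_iGL(M_i)$.

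A section of $E(n)$ is a collection of linear maps
$$
s_i\colon\ H^0(V_i(n))^*\longrightarrow M_i.
$$
By Proposition \ref{category}(2), the subsheaves to be tested for stability are $\bigoplus_iV_i\otimes M_i'$ with $M_i'\subseteq M_i$. So the pair is stable exactly when every $s_i$ is onto. Dividing by $\prod_iGL(M_i)$ gives an isomorphism of schemes
$$
P_r\ \cong\bigsqcup_{\sum d_im_i=r}\ \prod_{i=1}^k\Gr(m_i,N_i).
$$

A smooth projective variety $P$ with a symmetric obstruction theory has obstruction bundle $\Omega_P$. Its virtual degree is therefore $(-1)^{\dim P}e(P)$. For $\Gr(m,N_i)$ this number is
$$
(-1)^{m(N_i-m)}\binom{N_i}m\ =\ (-1)^{m(N_i-1)}\binom{N_i}m.
$$
Multiply by $x^{d_im}$ and sum over $m$. The binomial theorem gives the $i$th factor in the statement.
\end{proof}

\subsection*{Proof of Theorem \ref{2}}
The logarithm of the product in Lemma \ref{grass} is
$$
-\sum_{i=1}^k\sum_{m\ge1}(-1)^{md_iN}\,\frac{d_iN}m\,x^{md_i}.
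$$
Comparing the coefficient of $x^r$ with \eqref{JSformula} gives
$$
rN\,\J(re^\mu)\ =\ \sum_{i\,:\ d_i\mid r}\frac{d_iN}{r/d_i}\,,
$$
which is \eqref{formula}. By \eqref{wedderburn}, the right hand side of \eqref{formula} is at most $\#G$, with equality when every $d_i$ divides $r$. Taking $\mu=0$ proves the last claim. \qed

\medskip
Formula \eqref{formula} can be inverted. Let $\operatorname{mob}$ be the M\"obius function. For any $\mu\in H^2(X,\Q)$ define
\begin{equation}\label{invert}
a_r(\mu)\ :=\ \sum_{m\mid r}\frac{\operatorname{mob}(m)}{m^2}\ \J\Big(\frac rm\,e^\mu\Big).
\end{equation}

\begin{Cor}\label{recover}
A class $\mu\in H^2(X,\Q)$ lies in $\Lambda$ if and only if $a_r(\mu)\ne0$ for some $r$. In that case $a_r(\mu)$ is the number of simple $A_\mu$-modules of dimension $r$, so
$$
A_\mu\ \cong\ \prod_{r\ge1}\operatorname{Mat}_r(\C)^{a_r(\mu)}
\qquad\text{and}\qquad
\sum_{r\ge1}r^2a_r(\mu)\ =\ \#G.
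$$
\end{Cor}

\begin{proof}
If $\mu\notin\Lambda$ then every $a_r(\mu)$ vanishes by Theorem \ref{2}. If $\mu\in\Lambda$, let $b_d$ be the number of simple $A_\mu$-modules of dimension $d$. Then \eqref{formula} says that $r^2\J(re^\mu)=\sum_{d\mid r}d^2b_d$. M\"obius inversion gives $b_r=a_r(\mu)$, and the rest follows from \eqref{wedderburn}.
\end{proof}

\section{Curve counts}\label{curves}

We need rank reduction in the following form. It is \cite[Theorem 1]{FT1}, made unconditional in \cite{LLPZ}.

\begin{Thm}[Feyzbakhsh-Thomas; Li-Liu-Perry-Zhao]\label{RR}
Let $X$ be a polarised Calabi-Yau 3-fold with $H^1(\cO_X)=0$, and let $v$ be a class of positive rank. Then $\J(v)$ is a universal polynomial in invariants $\J(\alpha)$ with $\alpha$ of rank 1. Its coefficients depend only on $v$, the cohomology ring of $X$ with its pairing, the Chern classes of $X$ and the polarisation.
\end{Thm}

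The number $\#H^2(X,\Z)_{\mathrm{tors}}$ enters the wall crossing formulae behind this theorem. This is why Theorem \ref{1} is stated with integral cohomology.

\subsection*{Proof of Theorem \ref{1}}
Identify the cohomology of $X$ and $X'$ by the given isomorphism. We first compare their rank 1 invariants.

By \cite{Pa}, the generating series of stable pair invariants in each curve class is the Laurent expansion of a rational function of $q$. The substitution $-q=e^{iu}$ turns this function into the series of disconnected Gromov-Witten invariants. That series determines the rational function. So $X$ and $X'$ have the same stable pair invariants.

The generating series of ideal sheaf invariants is the stable pair series multiplied by the degree zero DT series \cite{Br}. The latter is $M(-q)^{e(X)}$, where $M$ is the MacMahon function \cite{BF}. Since $e(X)=e(X')$, the ideal sheaf invariants of $X$ and $X'$ agree.

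Every torsion free sheaf of rank 1 is stable. It can be written uniquely as $I_Z\otimes T$, with $T$ a line bundle and $\dim Z\le1$. As $\Pic(X)=H^2(X,\Z)$, each rank 1 invariant $\J(\alpha)$ is either zero or an ideal sheaf invariant multiplied by $\#H^2(X,\Z)_{\mathrm{tors}}$, and likewise for $X'$. So the rank 1 invariants of $X$ and $X'$ agree.

Theorem \ref{RR} now gives
$$
\J_X(re^\mu)\ =\ \J_{X'}(re^\mu)\qquad\text{for all }r\ge1\text{ and }\mu\in H^2(X,\Q).
$$
By \eqref{invert} and Corollary \ref{recover}, $X$ and $X'$ have the same lattice $\Lambda$, and their algebras $A_\mu$ are isomorphic for every $\mu\in\Lambda$. The case $\mu=0$ is $\C[G]\cong\C[G']$.

Finally, the order of $G$ is the dimension of $\C[G]$, and the number of conjugacy classes is the dimension of its centre. The group is abelian exactly when these two numbers are equal. \qed

\begin{Cor}
In the situation of Theorem \ref{1}, suppose $X$ is simply connected. Then so is $X'$. If moreover $H^*(X,\Z)$ is torsion free, then $X$ and $X'$ are diffeomorphic.
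\end{Cor}

\begin{proof}
The first claim is the case $\#G=1$ of Theorem \ref{1}. By \cite{Wa}, a closed simply connected spin 6-manifold with torsion free homology is determined up to diffeomorphism by $b_3$ and by the cubic form and first Pontryagin class on $H^2$. Both $X$ and $X'$ are spin, with $p_1=-2c_2$, so these data agree.
\end{proof}

\section{Two examples}

\subsection*{A quaternionic quotient}
Beauville \cite{Be} constructed a free action of the quaternion group of order 8 on a smooth intersection of four quadrics in $\PP^7$, with Calabi-Yau quotient $X$. This group has four irreducible representations of dimension 1 and one of dimension 2. So Theorem \ref{2} gives
$$
\J\big(r[\cO_X]\big)\ =\ \begin{cases}4/r^2&r\text{ odd},\\ 8/r^2&r\text{ even}.\end{cases}
$$
The value at $r=1$ is the order of $H_1(X,\Z)$. The value at $r=2$ shows that $\pi_1(X)$ is nonabelian.

\subsection*{A quotient of the quintic}
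Let $Y\subset\PP^4$ be a general quintic invariant under the Heisenberg group of order 125. It is smooth, and $G=(\Z/5)^2$ acts freely on it. For $X=Y/G$, the lattice $\Lambda$ is generated by the hyperplane class $h$ of $Y$.

Lifts to $\cO_Y(k)$ of the two generators of $G$ have commutator $\zeta^k$, where $\zeta$ is a primitive fifth root of unity. So $A_{kh}\cong\C^{25}$ if $5\mid k$, and $A_{kh}\cong\operatorname{Mat}_5(\C)$ otherwise. Hence
$$
\J\big(re^{kh}\big)\ =\ \begin{cases}25/r^2&\text{if }5\mid rk,\\ 0&\text{otherwise}.\end{cases}
$$
In particular $\J(5e^h)=1$. This invariant detects the line bundle $\cO_Y(1)$, which does not descend to $X$.

\end{document}
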